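\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\cR{\mathcal{R}}

\begin{document}
\title{Wavelet Frames on Stratified Lie Groups\\ without Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the sub-Laplacian $L$ of a stratified Lie group, and a nonzero $f\in\cS(\RR^+)$. Geller and Mayeli proved that $Lf(L)\delta$ is admissible and that, under Daubechies' criterion, it generates a wavelet frame on every fine enough lattice. We give a short proof, in which their use of the $T(1)$ theorem is replaced by a factorization of the multiplier and Young's inequality. The proof also shows that the ratio of the frame bounds is $1+O(|a-1|^N+b)$ for every $N$, where $a$ and $b$ are the dilation and translation parameters.
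\end{abstract}

\section{Introduction}

Throughout, $G$ is a stratified group of homogeneous dimension $Q$, with sub-Laplacian $L$. Fix a nonzero Schwartz function $f$ on $\RR^+=[0,\infty)$, and put
\[
F(\lambda)=\lambda f(\lambda),\qquad \psi=F(L)\delta,\qquad
I=\int_0^\infty|F(\lambda)|^2\,\frac{d\lambda}{\lambda}\in(0,\infty).
\]
Here $F(L)\delta$ stands for the convolution kernel of $F(L)$. For a function $\phi$ on $G$, write $\phi_t(x)=t^{-Q}\phi(t^{-1}x)$ and $\tilde\phi(x)=\overline{\phi(x^{-1})}$.

We reprove the two principal results of Geller and Mayeli \cite{GM}. The first, their Theorem 1.1, takes a few lines in section 4.

\begin{theorem}\label{T:adm}
The function $\psi$ is admissible. More precisely, $\psi\in\cS(G)$, $\int\psi=0$, and, in $\cS'(G)$,
\[
\lim_{\epsilon\to0,\ R\to\infty}\ \int_\epsilon^R\tilde\psi_t*\psi_t\,\frac{dt}{t}=\frac I2\,\delta .
\]
\end{theorem}

Our main concern is the second, their Theorem 1.3. In sections 5 and 6 we prove it in the following sharper form.

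\begin{theorem}\label{T:frame}
Let $\Gamma\subseteq G$ be a tiling set, for instance a lattice subgroup.

(a) Fix $a>1$, and assume Daubechies' criterion $A>0$. Then $\{\psi_{j,b\gamma}\}$ is a frame for $L^2(G)$ for all sufficiently small $b>0$, and
\[
\limsup_{b\to0}B_b/A_b\le B/A .
\]
The criterion holds if $f$ has no zero in $(0,\infty)$, and also if $a$ is close enough to $1$.

(b) For every $N\ge2$ there are $a_0>1$ and $b_0,C>0$ such that, whenever $1<a\le a_0$ and $0<b\le b_0$, the system $\{\psi_{j,b\gamma}\}$ is a frame and
\[
1\le B_b/A_b\le 1+C\big((a-1)^N+b\big).
\]
\end{theorem}

The terms and symbols in this statement have the following meaning.
\begin{itemize}
\item A discrete set $\Gamma$ is a \emph{tiling set} if there is a bounded measurable set $\cR$, of measure $V>0$, whose translates $\gamma\cR$ $(\gamma\in\Gamma)$ partition $G$. (On the order of the factors, see Remark 2 in section 7.)
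\item For $j\in\ZZ$ and $\gamma\in\Gamma$, with $b\gamma$ the dilate of $\gamma$ by $b$,
\[
\psi_{j,b\gamma}(x)=a^{-jQ/2}\,\psi\big((b\gamma)^{-1}(a^{-j}x)\big).
\]
Exchanging $a$ and $1/a$ only reindexes the system, so nothing is lost by taking $a>1$.
\item $A_b$ and $B_b$ are the infimum and supremum of $\sum_{j,\gamma}|\langle u,\psi_{j,b\gamma}\rangle|^2$ over unit vectors $u\in L^2(G)$. The system is a \emph{frame} when $A_b>0$ and $B_b<\infty$, and these are then its optimal bounds.
\item For a function $g$ on $\RR^+$ we put $m_g(\lambda)=\sum_{j\in\ZZ}|g(a^{2j}\lambda)|^2$, and
\[
A=\inf_{\lambda>0}m_F(\lambda),\qquad B=\sup_{\lambda>0}m_F(\lambda).
\]
\end{itemize}

In \cite{GM} the ratio in (b) is shown to be $1+O(|a-1|^2\,|\log|a-1||)$, once $b$ is small in terms of $a$. This follows from (b) on taking $N=2$ and $b\le(a-1)^2$.

Beyond the spectral theorem, Poisson summation and basic facts about $G$, we quote only Hulanicki's theorem that Schwartz functions of $L$ have Schwartz kernels. That theorem involves neither sampling nor a sum over scales. It is also the starting point of \cite{GM}, being the reason that $\psi\in\cS(G)$.

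\section{Earlier Work on Wavelet Frames and Sampling}

For $G=\RR$ and $\Gamma=\ZZ$, Daubechies \cite[Chapter 3]{Dau} obtained the frame property by Fourier analysis. On stratified groups, Maggioni \cite{Mag} constructed frames from admissible functions, for $a$ near $1$. To allow any $a$ satisfying the criterion, Geller and Mayeli study the operators $u\mapsto\sum\langle u,\phi_{j,b\gamma}\rangle\eta_{j,b\gamma}$, for Schwartz functions $\phi,\eta$ of integral zero. They verify kernel estimates, bump function estimates and cancellation conditions, and apply a quantitative $T(1)$ theorem on $G$. They then compare the frame operator with its average over translations. Their later work on compact manifolds \cite{GM2} also rests on the $T(1)$ theorem.

A more elementary method of discretization uses oscillation estimates, and goes back to Feichtinger and Gr\"ochenig \cite{FeG,Gro}. The work closest to ours is that of F\"uhr and Gr\"ochenig \cite{FuG}. Our Lemma \ref{L:samp} is the argument of their section 3, with a rate: one compares a function with a step function, and passes the oscillation of a convolution onto its kernel. In their section 4, on irreducible representations, they also write one wavelet transform as the convolution of another with a fixed function. F\"uhr and Mayeli \cite{FuM} use oscillation estimates to obtain frames of band-limited wavelets for Besov spaces on $G$. For sampling of band-limited functions, and the resulting frames, see also Pesenson \cite{Pes} and the survey \cite{FFP}.

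For band-limited functions the sampling error is a small multiple of the norm of the function being sampled, so one has a lower bound at each scale separately. In the generality of Theorem \ref{T:frame} there is no such bound. For example, let $G=\RR$ and $F(\lambda)=\lambda e^{-\lambda/2}$. If $\hat\phi$ is a bump function supported near $0$, then $\phi(x)\sin(\pi x/b)$ lies in the range of $F(L)$, and vanishes on $b\ZZ$.

The step we add is to factor
\begin{equation}\label{factor}
\overline F=hw,\qquad h(\lambda)=(1+\lambda)^2\,\overline{f(\lambda)},\qquad
w(\lambda)=\frac{\lambda}{(1+\lambda)^2},
\end{equation}
and to sum over the scales before asking for a lower bound. The factor $h$ has a Schwartz kernel, which makes each sampling error $O(b)$. The factor $w$ vanishes at $0$ and at $\infty$, which makes the errors square summable by the spectral theorem. We never need the kernel of $w(L)$, or any estimate of the interaction between two scales. The function $w$ is a familiar regularizer in functional calculus \cite{Haa}, but we know of no earlier proof of Theorem \ref{T:frame} along these lines.

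In part (b) we replace the midpoint rule of \cite{GM} by Poisson summation, the classical tool for estimating equally spaced Riemann sums \cite{TW}. The proof of Theorem \ref{T:adm} is a condensed form of the computation in \cite{GM}.

\section{Notation}

For background on $G$, see \cite{FS}. Take a basis $X_1,\dots,X_n$ of left-invariant vector fields adapted to the stratification, and identify $x\in\RR^n$ with $\exp\sum x_iX_i$. Lebesgue measure is then a two-sided Haar measure, and $\cS(G)=\cS(\RR^n)$ is preserved by each $X_i$. The dilations $tx=(t^{d_1}x_1,\dots,t^{d_n}x_n)$ are automorphisms, with $d_i\ge1$ and $Q=\sum d_i$. We fix a homogeneous norm. It satisfies $|xy|\le C(|x|+|y|)$, and
\[
\rho(x)=(1+|x|)^{-Q-1}
\]
is integrable. Constants $C$ may vary from line to line, but never depend on $a$ or $b$.

We write $\|\cdot\|$ for the norm of $L^2(G)$, and $(u*k)(x)=\int u(y)k(y^{-1}x)\,dy$. Young's inequality reads $\|u*k\|\le\|u\|\,\|k\|_1$. If $u,k\in L^2$, then $u*k$ is continuous. With the unitary operators
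\[
T_xu(y)=u(x^{-1}y),\qquad D_tu(y)=t^{-Q/2}u(t^{-1}y),
\]
we have $\psi_{j,b\gamma}=D_{a^j}T_{b\gamma}\psi$ and $\langle u,T_x\psi\rangle=(u*\tilde\psi)(x)$.

The operator $L=-\sum_{d_i=1}X_i^2$ is nonnegative and essentially self-adjoint on $C_c^\infty(G)$, and we use the same letter for its closure. Let $\cS(\RR^+)=\cS(\RR)|_{\RR^+}$.

\begin{theorem}[Hulanicki \cite{Hul}]\label{T:hul}
For each $g\in\cS(\RR^+)$ there is a function $k\in\cS(G)$, written $g(L)\delta$, such that $g(L)u=u*k$ for all $u\in L^2(G)$.
\end{theorem}

Taking adjoints, we see that $\overline g(L)$ has kernel $\tilde k$. Since $D_tLD_t^{-1}=t^2L$, every bounded Borel function $g$ satisfies
\begin{equation}\label{scale}
D_t\,g(L)\,D_t^{-1}=g(t^2L).
\end{equation}
In particular, for $g$ and $k$ as in the theorem, $g(t^2L)u=u*k_t$. This has two consequences:
\begin{equation}\label{ends}
\int k=g(0),\qquad \ker L=\{0\}.
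\end{equation}
For the first, let $t\to0$: the two sides converge in $L^2$ to $g(0)u$ and $(\int k)u$. For the second, choose $g$ with $g(0)=1$. If $Lu=0$, then $u=u*k_t$, so $\|u\|_\infty\le t^{-Q/2}\|k\|\,\|u\|$, which tends to $0$ as $t\to\infty$.

\section{Proof of Theorem \ref{T:adm}}

By Theorem \ref{T:hul} and (\ref{ends}), $\psi\in\cS(G)$ and $\int\psi=F(0)=0$. Put
\[
\Phi(\lambda)=\frac12\int_\lambda^\infty s|f(s)|^2\,ds .
\]
Then $\Phi\in\cS(\RR^+)$, so $\phi=\Phi(L)\delta$ is a Schwartz function with integral $\Phi(0)=I/2$. The substitution $s=t^2\lambda$ gives
\[
\int_\epsilon^R|F(t^2\lambda)|^2\,\frac{dt}t=\Phi(\epsilon^2\lambda)-\Phi(R^2\lambda).
\]
Replace $\lambda$ by $L$ and pass to kernels, to obtain
\[
\int_\epsilon^R\tilde\psi_t*\psi_t\,\frac{dt}t=\phi_\epsilon-\phi_R .
\]
Now $\phi_\epsilon\to(I/2)\delta$ in $\cS'(G)$ as $\epsilon\to0$, while $\phi_R\to0$ uniformly as $R\to\infty$. \qed

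\section{A Lemma on Sampling}

For a continuous function $v$ on $G$, put
\[
\|v\|_{b\Gamma}=\Big(Vb^Q\sum_{\gamma\in\Gamma}|v(b\gamma)|^2\Big)^{1/2}.
\]

\begin{lemma}\label{L:samp}
For each $k\in\cS(G)$ there is a constant $C$ such that, for all $v\in L^2(G)$ and $0<b\le1$,
\[
\big|\,\|v*k\|_{b\Gamma}-\|v*k\|\,\big|\le Cb\,\|v\| .
\]
\end{lemma}

\begin{proof}
Let $z\in b\cR$, and put $Z=\sum z_iX_i$. Since $\cR$ is bounded and $d_i\ge1$, we have $|z_i|\le Cb$. The points $\exp(\pm sZ)$, $0\le s\le1$, therefore stay in a fixed compact set, and so $\rho(y\exp(-sZ))\le C\rho(y)$ for all $y\in G$. As $|X_ik|\le C\rho$, it follows that
\begin{equation}\label{mvt}
|k(yz^{-1})-k(y)|=\Big|\int_0^1(Zk)\big(y\exp(-sZ)\big)\,ds\Big|\le Cb\,\rho(y).
\end{equation}

The cells $(b\gamma)(b\cR)$ partition $G$, and each has measure $Vb^Q$. Let $\sigma$ be the step function equal to $(v*k)(b\gamma)$ on $(b\gamma)(b\cR)$, so that $\|\sigma\|=\|v*k\|_{b\Gamma}$. If $x=(b\gamma)z$ with $z\in b\cR$, then by (\ref{mvt}),
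\[
|\sigma(x)-(v*k)(x)|\le\int|v(y)|\,\big|k(y^{-1}xz^{-1})-k(y^{-1}x)\big|\,dy
\le Cb\,(|v|*\rho)(x).
\]
By Young's inequality, $\|\sigma-v*k\|\le Cb\,\|\rho\|_1\|v\|$. The triangle inequality finishes the proof.
\end{proof}

\section{Frames}

Both frame bounds come from a single estimate, which does not require Daubechies' criterion.

\begin{proposition}\label{P:main}
For every $a>1$ we have $B<\infty$. There is a constant $C$ such that, for all $a>1$ and $0<b\le1$,
\begin{equation}\label{main}
\sqrt A-\frac{Cb}{\sqrt{1-a^{-4}}}\ \le\ \sqrt{Vb^QA_b}\ \le\ \sqrt{Vb^QB_b}\ \le\
\sqrt B+\frac{Cb}{\sqrt{1-a^{-4}}}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\overline F=hw$ as in (\ref{factor}). Since $h\in\cS(\RR^+)$, the kernel $k=h(L)\delta$ is a Schwartz function. Since $0\le w(\lambda)\le\min(\lambda,1/\lambda)$, summing two geometric series gives
\begin{equation}\label{geom}
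m_w(\lambda)\le\frac{2}{1-a^{-4}}\qquad(\lambda>0).
\end{equation}
In particular $m_F\le\|h\|_\infty^2\,m_w$ is bounded.

Let $\|u\|=1$, and put $u_j=D_{a^{-j}}u$ and $v_j=u_j*\tilde\psi$. Then
\[
v_j(b\gamma)=\langle u,\psi_{j,b\gamma}\rangle,\qquad
v_j=\overline F(L)u_j=\big(w(L)u_j\big)*k .
\]
The two convolution formulas for $v_j$ agree at every point, by continuity. So Lemma \ref{L:samp} gives
\begin{equation}\label{one}
\big|\,\|v_j\|_{b\Gamma}-\|v_j\|\,\big|\le Cb\,\|w(L)u_j\|\qquad(j\in\ZZ).
\end{equation}

Let $\mu$ be the spectral measure of $L$ at the vector $u$. By (\ref{ends}), it is a probability measure on $(0,\infty)$. For any bounded Borel function $g$, (\ref{scale}) and monotone convergence give
\[
\sum_j\|g(L)u_j\|^2=\sum_j\|g(a^{2j}L)u\|^2=\int m_g\,d\mu .
\]
Taking $g=\overline F$, and then $g=w$ with (\ref{geom}), we find
\[
A\le\sum_j\|v_j\|^2\le B,\qquad \sum_j\|w(L)u_j\|^2\le\frac2{1-a^{-4}} .
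\]
Hence, by (\ref{one}) and the triangle inequality in $\ell^2(\ZZ)$, the number
\[
\Big(\sum_j\|v_j\|_{b\Gamma}^2\Big)^{1/2}
=\Big(Vb^Q\sum_{j,\gamma}|\langle u,\psi_{j,b\gamma}\rangle|^2\Big)^{1/2}
\]
lies within $Cb/\sqrt{1-a^{-4}}$ of the interval $[\sqrt A,\sqrt B]$. This is (\ref{main}).
\end{proof}

It remains to estimate $A$ and $B$ for $a$ near $1$. Put $\tau=2\log a$.

\begin{lemma}\label{L:poisson}
For each $N\ge2$ there is a constant $C_N$ such that $|\tau m_F(\lambda)-I|\le C_N\tau^N$ for all $\lambda>0$ and $a>1$.
\end{lemma}

\begin{proof}
Let $q(s)=|F(e^s)|^2$. The space $\lambda^2\cS(\RR^+)$ contains $|F|^2$ and is preserved by $\lambda\,d/d\lambda$. Thus $q$ and each of its derivatives are $O(e^{-2|s|})$, and $q\in\cS(\RR)$. Its Fourier transform $\hat q(\xi)=\int q(s)e^{-i\xi s}ds$ satisfies $\hat q(0)=I$. By Poisson summation,
\[
\tau m_F(e^s)=\tau\sum_{j\in\ZZ}q(s+j\tau)=\sum_{l\in\ZZ}\hat q(2\pi l/\tau)\,e^{2\pi ils/\tau}.
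\]
Since $|\xi|^N|\hat q(\xi)|$ is bounded, we conclude that
\begin{equation}\label{alias}
|\tau m_F(e^s)-I|\le\sum_{l\ne0}|\hat q(2\pi l/\tau)|\le C_N\tau^N,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:frame}]
(a) Suppose $A>0$. By (\ref{main}), $0<A_b\le B_b<\infty$ for all small $b$, and $\limsup_{b\to0}B_b/A_b\le B/A$. If $f$ has no positive zero, then $A\ge\min_{[1,a^2]}|F|^2>0$, because every sequence $(a^{2j}\lambda)_{j\in\ZZ}$ meets $[1,a^2]$. If $a$ is close to $1$, then $A>0$ by Lemma \ref{L:poisson}.

(b) Multiply (\ref{main}) by $\sqrt\tau$. The quotient $\tau/(1-a^{-4})=\tau/(1-e^{-2\tau})$ is bounded for $0<\tau\le1$. So, by Lemma \ref{L:poisson}, both $\sqrt{\tau Vb^QA_b}$ and $\sqrt{\tau Vb^QB_b}$ equal
\[
\sqrt I+O(\tau^N+b),
\]
uniformly for $\tau,b\in(0,1]$. Since $I>0$ and $\tau\le2(a-1)$, this proves (b).
\end{proof}

\noindent{\bf Example.} For the Mexican hat $\psi=Le^{-L/2}\delta$ we have $I=1$, and
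\[
\hat q(\xi)=\int_0^\infty\lambda^{1-i\xi}e^{-\lambda}\,d\lambda
\]
is the value of Euler's gamma function at $2-i\xi$. Therefore
\[
|\hat q(\xi)|^2=(1+\xi^2)\,\frac{\pi\xi}{\sinh\pi\xi}.
\]
Take $a=2^{1/3}$, so that $\xi_1=2\pi/\tau=13.597\ldots$\,. Then $|\hat q(\xi_1)|<7\cdot10^{-8}$. For $l\ge1$, passing from $l\xi_1$ to $(l+1)\xi_1$ multiplies $|\hat q|^2$ by at most $8e^{-\pi\xi_1}<10^{-16}$. By (\ref{alias}), $|\tau m_F-1|<1.41\cdot10^{-7}$. Theorem \ref{T:frame}(a) now gives
\[
B_b/A_b<1+3\cdot10^{-7}
\]
for all sufficiently small $b$. This refines the value $1.0000$ given in \cite{GM}.

\section{Remarks}

\begin{enumerate}
\item As observed in \cite{GM}, one may replace $L$ by a positive Rockland operator, homogeneous of some degree $\nu$. Our proof covers this case too, since Theorem \ref{T:hul} remains true. One writes $t^\nu$ for $t^2$ and $a^{\nu}$ for $a^2$, so that $\tau=\nu\log a$, and the constant in Theorem \ref{T:adm} becomes $I/\nu$.

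\item The tiling hypothesis is printed in \cite{GM} both as $G=\cR\Gamma$ and as $G=\Gamma\cR$, with unique factorization. The computations there use the second form, which is ours. For subgroups the two are equivalent, by inversion.

For general sets the first form does not suffice. Write the law of the Heisenberg group as
\[
(x,y,t)(x',y',t')=(x+x',\,y+y',\,t+t'+xy').
\]
Put $\theta_m=1/m$ for $m\ne0$ and $\theta_0=0$, and let
\begin{align*}
\Gamma&=\{(m,\,p+l\theta_m,\,l):m,p,l\in\ZZ\},\\
\cR&=\{(x,\,y,\,t+xy):0\le x,y,t<1\}.
\end{align*}
The product of these elements, with the one from $\cR$ on the left, is $(x+m,\,Y,\,t+l+xY)$, where $Y=y+p+l\theta_m$. Solving in turn for $(x,m)$, $(t,l)$ and $(y,p)$ shows that $G=\cR\Gamma$ with unique factorization. However, $\Gamma$ contains $\gamma_{m,l}=(m,0,0)(0,l/m,0)$ for $m\ne0$. For each fixed $l$ and $b$,
\[
\langle T_{(bm,0,0)}\psi,\ T_{b\gamma_{m,l}}\psi\rangle
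=\langle\psi,T_{(0,bl/m,0)}\psi\rangle\longrightarrow\|\psi\|^2\qquad(m\to\infty).
\]
Thus $B_b=\infty$ for every $b$.

\item Our argument is confined to $L^2$, and to wavelets that are kernels of functions of $L$. This is exactly the setting of Theorems 1.1 and 1.3 of \cite{GM}. We do not recover the auxiliary Calder\'on--Zygmund estimates of that paper, which are used again in its section 8 to obtain expansions in $L^p$ and $H^1$.
\end{enumerate}

\end{document}
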